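\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\bV}{\mathbf V}
\newcommand{\bK}{\mathbf K}
\newcommand{\bF}{\mathbf F}
\newcommand{\bG}{\mathbf G}

\title{Stochastic Partial Differential Equations Driven by Arbitrary Self-dual Lagrangians}
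\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that a stochastic evolution equation is well posed whatever the maximal monotone operator in its drift. The operator needs no growth bound, no coercivity, no interior point in its domain, and no compatibility with the noise. It may be perturbed by a random set-valued monotone field and by fully locally monotone coefficients with gradient-dependent noise, on a Gelfand triple that need not be compact. Solutions are defined by a stochastic form of B\'enilan's inequality, and are exactly the zeros of a non-negative self-dual functional. Applications include the two-dimensional stochastic Navier-Stokes equations under an arbitrary convex constraint on an arbitrary domain.
\end{abstract}

\section{Introduction}

Self-dual variational calculus \cite{G} solves an equation governed by a monotone vector field by showing that a suitable non-negative functional has minimum zero. Boroushaki and Ghoussoub \cite{BG} brought it to stochastic partial differential equations. Their main result \cite[Theorem 6.1]{BG} concerns a Lagrangian that is bounded above and below by powers of the norms, together with a conservative operator and a non-additive noise. Deterministic equations need no such bounds: by K\=omura's theorem, every maximal monotone operator on a Hilbert space generates an evolution \cite{Br}. We prove that stochastic equations do not need them either.

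The equations we consider are
\begin{equation}\label{main}
\begin{cases}
du+\big(Au+A_1(t,u)+\Lambda(t,u)\big)\,dt\ni B(t,u)\,dW\\
u(0)=u_0,
\end{cases}
\end{equation}
on a Gelfand triple $V\subset H\subset V^*$, where $W$ is a cylindrical Wiener process. Theorem \ref{thm-main} gives a unique solution on the given stochastic basis, and identifies it as the zero of a self-dual functional, in the following generality.
\begin{itemize}
\item $A$ is \emph{any} maximal monotone operator from $V$ to $V^*$.
\item $A_1$ is a random, time-dependent, set-valued maximal monotone operator of polynomial growth.
\item $(\Lambda,B)$ is fully locally monotone, and $(A_1,\Lambda,B)$ is coercive in the usual sense, which is no restriction on a Lipschitz pair $(\Lambda,B)$ when $V=H$. The noise may depend on the gradient of $u$, with no further smallness condition.
\item The embedding $V\subset H$ need not be compact, and the data need not have any moment.
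\end{itemize}
For $A=0$ the equation and the functional are those of \cite{BG}. The continuity hypotheses made there are replaced here by local monotonicity. Some change is necessary: we show in Section \ref{sec-BG} that the hypothesis of \cite{BG} on $B$ excludes all non-constant pointwise coefficients, and that it does not guarantee existence in the stated range of exponents.

The variational theory of Pardoux \cite{P} and Krylov-Rozovskii \cite{KR} assumes polynomial growth and coercivity; see \cite{FHL} for a recent set-valued version. Results that go beyond it impose some other structure on $A$. In $\R^d$, C\'epa \cite{C} assumed that $D(A)$ has an interior point, and Garrido, P\'erez-Aros and Staudigl \cite{GPS} recently removed this assumption by working in the affine hull of $D(A)$. That reduction does not produce interior points in infinite dimensions. There, Gess and T\"olle \cite{GT} require linear growth and a compactly embedded space compatible with $A$. Marinelli and Scarpa \cite{MS1,MS2} allow arbitrary growth for semilinear and divergence-form equations under a symmetry condition. Brze\'zniak-Zhang \cite{BZ} and Li-Li-Zhang \cite{LLZ} treat reflection in a ball of $H$. The closest work is that of R\u a\c scanu \cite{R}, who constructs solutions, defined as limits of approximations, under the hypothesis
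\begin{equation}\label{rascanu}
r_0\|y\|_{X^*}\le (y,x-h_0)+a_1|x|^2+a_2\qquad\text{for all }y\in Ax,
\end{equation}
where $X$ is a space densely embedded in $H$. R\u a\c scanu and Rotenstein \cite{RR} characterize solutions whose drift has bounded variation by means of the Fitzpatrick function.

Our theorem appears to be new even for $A=A_1=0$. Liu and R\"ockner \cite{LR} allow the constant of local monotonicity to depend on one of the two points. R\"ockner, Shang and Zhang \cite{RSZ} allow both, but need a compact embedding, as does \cite{LLZ}, and a smallness condition on gradient-dependent noise. Agresti and Veraar \cite{AV} avoid these two conditions when $V$ is a Hilbert space and the coefficients are locally Lipschitz.

The method is easiest to describe when $V=H$, $A_1=\Lambda=0$ and $B$ is Lipschitz. In the spirit of B\'enilan \cite{Be} and of stochastic variational inequalities \cite{BR,GT}, we call a continuous adapted process $u$ a solution if, for every $y\in Ax$, the process
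\begin{equation*}
\frac12|u(t)-x|^2+\int_0^t\Big((y,u-x)-\frac12\|Bu\|_2^2\Big)dr-\int_0^t(u-x,Bu\,dW)
\end{equation*}
is non-increasing. Only constant test elements appear, yet this determines $u$. The reason is that an inequality of the type \eqref{rascanu} holds for \emph{every} monotone operator, provided that $h_0$ is a rapidly convergent barycenter of a dense sequence in $D(A)$. The drift therefore has bounded variation along a dense set of directions. Following R\u a\c scanu, we smooth the noise along these directions, and we then compare an arbitrary solution with the smoothed ones by doubling the time variable. The result is an inequality that replaces It\^o's formula. A second idea replaces compactness: a convex penalty of critical growth makes a locally monotone operator globally monotone on a ball of $H$, and its convexity allows us to remove it.

Section \ref{sec-el} gathers the tools and proves the barycenter lemma. In Section \ref{sec-lift} we lift a self-dual Lagrangian to continuous processes. Section \ref{sec-add} deals with additive noise and Section \ref{sec-non} with the general equation. Section \ref{sec-app} contains applications and a discussion of the hypotheses.

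\section{Elements of monotone and self-dual calculus}\label{sec-el}

Let $V$ be a separable reflexive Banach space, continuously and densely embedded in a Hilbert space $H\subset V^*$. The case $V=H$ is allowed. The norms of $V$, $H$, $V^*$ are $\|\cdot\|$, $|\cdot|$, $\|\cdot\|_*$. We fix $1<\alpha<\infty$ with conjugate exponent $\beta$, and identify operators with their graphs.

After renorming, $V$ and $V^*$ are locally uniformly convex \cite{DGZ}. The derivative $J$ of $\|x\|^\alpha/\alpha$ is then continuous and strictly monotone, with $\la Jx,x\ra=\|Jx\|_*^\beta=\|x\|^\alpha$. The spaces $L^\alpha(\mu;V)$ are locally uniformly convex too \cite{ST}. In them, therefore, $v_n\to v$ as soon as $\int\la Jv_n-Jv,v_n-v\ra\,d\mu\to0$, or as soon as $v_n\rightharpoonup v$ and the norms converge.

\subsection{Self-dual Lagrangians and monotone fields}

A proper convex lower semi-continuous function $L$ on $V\times V^*$ is a \emph{self-dual Lagrangian} if $L^*(y,x)=L(x,y)$. Then $L(x,y)\ge\la y,x\ra$, and the set $\bar\partial L$ where equality holds is a maximal monotone operator. Every maximal monotone operator arises in this way \cite{G}. Fenchel's inequality gives
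\begin{equation}\label{fenchel}
\la y,x'\ra+\la y',x-x'\ra\le L(x,y)\qquad\text{for }(x',y')\in\bar\partial L.
\end{equation}
We use the following classical facts. The first two concern reflexive spaces; see \cite{Ba}.
\begin{itemize}
\item[(a)] A monotone operator $A$ is maximal if and only if $A+\lambda J$ is onto for some, and then all, $\lambda>0$. In that case the closure of $D(A)$ is convex.
\item[(b)] The sum of two maximal monotone operators is maximal if the domain of one meets the interior of the domain of the other.
\item[(c)] (\cite{Br}, Chapter III) Let $\hat A$ be maximal monotone on $H$, $x_0\in D(\hat A)$, and let $\phi$ be an $H$-valued step function. Then $\dot x+\hat Ax\ni\phi$, $x(0)=x_0$, has a unique Lipschitz solution. It depends continuously, in $C([0,t];H)$, on $(x_0,\phi)\in H\times L^1(0,t;H)$.
\item[(d)] (Debrunner-Flor \cite{DF}) Let $\{(U_i,S_i)\}$ be a finite monotone subset of $X\times X^*$, with $\dim X<\infty$, and let $\cN$ map the convex hull of the $U_i$ continuously into $X^*$. Then some $U$ in this hull satisfies $\la S_i+\cN U,U_i-U\ra\ge0$ for all $i$.
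\end{itemize}

From now on $A=\bar\partial L$ is a maximal monotone operator from $V$ to $V^*$, and $\cC$ is the closure of $D(A)$ in $H$. We normalize $A$ so that
\begin{equation}\label{norm}
(0,0)\in A\quad\text{and the linear span of $D(A)$ is dense in $V$.}
\end{equation}
The first condition is obtained by translating $u$ and moving a constant into $\Lambda$. If the closed span $V_0$ of $D(A)$ is then smaller than $V$, a solution must stay in $V_0$. The equation is in that case to be read in the triple $V_0\subset H_0\subset V_0^*$, where $H_0$ is the closure of $V_0$ in $H$: drifts are restricted to $V_0$ and the noise is projected orthogonally on $H_0$. This is the convention of \cite{GPS}. The restriction of $A$ is maximal monotone by the Hahn-Banach theorem, and the projection only decreases the norms of $B$ in the hypotheses below.

\subsection{Directions of bounded variation}

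The point $x_*$ in the next lemma is built like the quasi-interior points of \cite{BL}.

\begin{lem}\label{bary}
There are $x_*\in V$ and a dense subspace $\cE$ of $V$, spanned by a sequence and carrying a norm $\|\cdot\|_\cE\ge\|\cdot\|$, with the following property. Suppose that $(x,y,c)\in V\times V^*\times\R$ satisfies $\la y,x'\ra+\la y',x-x'\ra\le c$ for all $(x',y')\in A$. Then
\begin{equation}\label{bv}
|\la y,e\ra|\le\|e\|_\cE\big(c-\la y,x_*\ra+1+\|x\|\big)\qquad\text{for all }e\in\cE,
\end{equation}
and the last factor is non-negative. This applies in particular to $(x,y)\in A$ and $c=\la y,x\ra$.
\end{lem}

\begin{proof}
Choose $(x_i,y_i)\in A$ with $(x_i)$ dense in $D(A)$, and $\lambda_i>0$ with $\sum\lambda_i(1+\|x_i\|)(1+\|y_i\|_*)\le\frac12$. Put $x_*=\sum\lambda_ix_i$ and $\cE={\rm span}\{x_i\}$. Let $\|e\|_\cE$ be the infimum of $\max_i|t_i|/\lambda_i$ over the finite representations $e=\sum t_ix_i$. Testing with $(0,0)$ gives $c\ge0$, and testing with $(x_i,y_i)$ gives
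$$\la y,x_i\ra\le c+\|y_i\|_*(1+\|x_i\|)(1+\|x\|).$$
If $|t_i|\le\lambda_i$, multiply this by $\lambda_i\pm t_i\in[0,2\lambda_i]$ and sum. We get $\la y,x_*\pm e\ra\le c+1+\|x\|$, which proves the lemma.
\end{proof}

\section{Lifting a self-dual Lagrangian to continuous processes}\label{sec-lift}

Fix $T>0$, a complete probability space with a normal filtration $(\mathcal F_t)$, and a cylindrical Wiener process $W$ on a separable Hilbert space. Let $\mathcal L_2$, with norm $\|\cdot\|_2$, be the Hilbert-Schmidt operators from that space into $H$, and let $\Omega_T=\Omega\times[0,T]$. All processes are progressively measurable. The letter $M$ stands for a continuous real local martingale starting at $0$. We need a stochastic Gronwall lemma in the style of \cite{S}.

\begin{lem}\label{gron}
Let $X,Z,\Theta$ be non-negative continuous processes, with $Z,\Theta$ non-decreasing and $\Theta(0)=0$. If $X\le Z+\int_0^\cdot X\,d\Theta+M$, then for all $\eps,\delta,\rho>0$,
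$$\P(\sup X\ge\eps)\le e^\rho\delta/\eps+\P(Z(T)\ge\delta)+\P(\Theta(T)\ge\rho).$$
\end{lem}

\begin{proof}
Stop when $Z\ge\delta$ or $\Theta\ge\rho$. Until then $Y=\delta+\int X\,d\Theta+M$ dominates $X$, so $e^{-\Theta}Y$ is a non-negative supermartingale starting at $\delta$. Apply the maximal inequality.
\end{proof}

\subsection{Integral solutions and the relaxed action}

Let $\cU$ be the class of continuous $H$-valued processes with paths in $L^\alpha(0,T;V)$. A \emph{drift} is a sum $f=f^1+f^2$ of processes with paths in $L^\beta(0,T;V^*)$ and $L^1(0,T;H)$ respectively. A \emph{diffusion} is a process $G$ with paths in $L^2(0,T;\mathcal L_2)$. To $u\in\cU$, $f$ and $G$ we attach the continuous processes
\begin{align}
k(t)&=u(0)-u(t)-\int_0^tf\,dr+\int_0^tG\,dW,\label{k}\\
a(t)&=\frac12|u(0)|^2-\frac12|u(t)|^2+\int_0^t\Big(\frac12\|G\|_2^2-\la f,u\ra\Big)dr+\int_0^t(u,G\,dW).\label{a}
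\end{align}
Formally $dk=Au\,dt$ and $da=\la dk,u\ra$.

\begin{dfn}
Let $\tau\le T$ be a stopping time. A random real function $b$ \emph{controls} $(u,f,G)$ on $[0,\tau]$ if, almost surely, for all $(x,y)\in A$ and $s\le t\le\tau$,
\begin{equation}\label{ctrl}
\la k(t)-k(s),x\ra+\int_s^t\la y,u-x\ra\,dr\le b(t)-b(s).
\end{equation}
We call $u$ an \emph{integral solution} on $[0,\tau]$, with drift $f$ and diffusion $G$, if $u(0)\in\cC$ and $a$ controls $(u,f,G)$. When $\tau=T$ we omit the interval.
\end{dfn}

For $b=a$, \eqref{ctrl} says that
\begin{equation}\label{ben}
\frac12|u(t)-x|^2+\int_0^t\Big(\la y+f,u-x\ra-\frac12\|G\|_2^2\Big)dr-\int_0^t(u-x,G\,dW)
\end{equation}
is non-increasing. The choice $(x,y)=(0,0)$ shows that every control is non-decreasing. For a solution this gives the energy inequality $a\ge0$.

The \emph{relaxed action} of $(u,f,G)$ is the supremum, over the partitions of $[0,t]$,
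\begin{equation*}
\cA(t)=\sup\sum_i(t_{i+1}-t_i)\,L\Big(\frac1{t_{i+1}-t_i}\int_{t_i}^{t_{i+1}}u\,dr,\ \frac{k(t_{i+1})-k(t_i)}{t_{i+1}-t_i}\Big).
\end{equation*}
It is measurable, because rational partition points suffice. By \eqref{fenchel} it takes values in $[0,\infty]$, and it is a control if $\cA(T)<\infty$ a.s.

In the classical situation, $k=\int_0^\cdot p\,dr$ with $p$ and $f$ in $L^\beta(0,T;V^*)$. Then $\cA=\int_0^\cdot L(u,p)\,dr$ by Jensen's inequality and Fatou's lemma, while $a=\int_0^\cdot\la p,u\ra\,dr$ by It\^o's formula \cite{KR}. So \eqref{ben} is non-increasing for all $(x,y)\in A$ exactly when $p\in Au$ a.e.

\subsection{Comparison with regular processes}

We call $z=x+\xi$ an \emph{$\eps$-regular process}, with drift $f'$ and diffusion $G'$, if
\begin{itemize}
\item the paths of $x$ are Lipschitz in $H$ and bounded in $V$;
\item $\xi$ is an It\^o process in a finite dimensional subspace of $\cE$, with $\|\xi\|_\cE\le\eps$;
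\item $dz+(p+f')\,dt=G'dW$, where $p$ has paths in $L^\infty(0,T;V^*)$ and $p\in Ax$ a.e.
\end{itemize}
Such a $z$ is an It\^o process in $H$, so the usual It\^o formula applies to it. We write
$$\gamma_z(t)=\int_0^t\big(\la p,x-x_*\ra+1+\|x\|\big)dr,$$
so that $|\la p,e\ra|\le\|e\|_\cE\,\dot\gamma_z$ by Lemma \ref{bary}. For two triples $(u,f,G)$ and $(v,f',G')$, set
\begin{equation*}
\cR_{u,v}(t)=\frac12|u(t)-v(t)|^2+\int_0^t\Big(\la f-f',u-v\ra-\frac12\|G-G'\|_2^2\Big)dr-\int_0^t(u-v,(G-G')dW).
\end{equation*}

\begin{lem}\label{comp}
Let $b$ control $(u,f,G)$ on $[0,\tau]$, and let $z$ be $\eps$-regular. Put $\gamma=b(\tau)-b(0)-\la k(\tau),x_*\ra+\int_0^\tau(1+\|u\|)dr$. Then, almost surely,
$$\big(\cR_{u,z}+a-b\big)\Big|_s^t\le\eps\big(\gamma+\gamma_z(T)\big)\qquad\text{for all }s\le t\le\tau.$$
\end{lem}

\begin{proof}
Divide \eqref{ctrl} by $t-s$ and apply Lemma \ref{bary}. Summing over a partition of $[0,\tau]$ gives
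$$\sum_i|\la k(t_{i+1})-k(t_i),e_i\ra|\le\gamma\max_i\|e_i\|_\cE .$$
Hence, for $e\in\cE$, $\la k,e\ra$ has bounded variation and $(u,e)$ is a semimartingale on $[0,\tau]$. Moreover $|\int_s^t\la dk,\xi\ra|\le\eps\gamma$. The product rule in finite dimensions yields
\begin{equation}\label{uxi}
(u,\xi)\Big|_s^t\ge\int_s^t(u,d\xi)+\int_s^t\big((G,G')_2-\la f,\xi\ra\big)dr+\int_s^t(\xi,G\,dW)-\eps\gamma.
\end{equation}

Next, write \eqref{ctrl} on $[r,r+\delta]$ with the test element $(x(r),p(r))$. Divide by $\delta$, integrate over $s\le r\le t-\delta$, and let $\delta\to0$. Since $b$ is non-decreasing, the right side is at most $b(t)-b(s)$. The averages of $u$ over $[r,r+\delta]$ converge to $u$ in $L^\alpha(s,t;V)$, and those of $f$ converge to $f$ in $L^\beta(s,t;V^*)+L^1(s,t;H)$. With $N=\int_0^\cdot G\,dW$, the path $\phi=u-N$ is continuous in $H$, so
$$\frac1\delta\int_s^{t-\delta}(\phi(r+\delta)-\phi(r),x(r))\,dr\longrightarrow(\phi,x)\Big|_s^t-\int_s^t(\phi,\dot x)\,dr.$$
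Finally, $(N,x)|_s^t-\int_s^t(N,\dot x)dr=\int_s^t(x,G\,dW)$. We obtain
\begin{equation}\label{ux}
(u,x)\Big|_s^t\ge-b\Big|_s^t+\int_s^t\big(\la p,u-x\ra+(u,\dot x)-\la f,x\ra\big)dr+\int_s^t(x,G\,dW).
\end{equation}
Add \eqref{uxi} and \eqref{ux}, and use $\dot x\,dr+d\xi=-(p+f')dr+G'dW$:
\begin{align*}
(u,z)\Big|_s^t\ge-b\Big|_s^t-\eps\gamma&-\int_s^t\big(\la p,x\ra+\la f,z\ra+\la f',u\ra-(G,G')_2\big)dr\\
&+\int_s^t(z,G\,dW)+\int_s^t(u,G'dW).
\end{align*}
Subtract this from the sum of the expression \eqref{a} for $\frac12|u|^2$ and It\^o's formula for $\frac12|z|^2$. The terms containing $p$ add up to $-\int_s^t\la p,\xi\ra dr\le\eps\gamma_z(T)$, and the lemma follows.
\end{proof}

\section{Variational resolution of equations with additive noise}\label{sec-add}

\subsection{Existence by smoothing the noise}

\begin{prop}\label{exist}
Let $u_0$ be $\mathcal F_0$-measurable with values in $\cC$, let $f$ be a drift and $G$ a diffusion, and let $\lambda>0$. There is an integral solution $u$ with $u(0)=u_0$, drift $f+\lambda Ju$ and diffusion $G$. It takes values in $\cC$ and satisfies $\cA\le a$.

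Moreover, there are $\frac1n$-regular processes $z_n$ that converge to $u$ in $C([0,T];H)\cap L^\alpha(0,T;V)$. Their drifts converge to $f+\lambda Ju$ in $L^\beta(0,T;V^*)+L^1(0,T;H)$, their diffusions converge to $G$ in $L^2(0,T;\mathcal L_2)$, and $\gamma_{z_n}(T)$ is bounded, all in probability.
\end{prop}

\begin{proof}
\emph{Step 1: construction.} Let $\hat A=(A+\lambda J)\cap(V\times H)$. By (a) and (b), $I+A+\lambda J$ is onto $V^*$, so $\hat A$ is maximal monotone on $H$. Its domain is dense in $\cC$. Indeed, let $(x,y)\in A+\lambda J$ and $x_\eps=(I+\eps\hat A)^{-1}x$. Then $(x_\eps-x,x_\eps)+\eps\lambda\|x_\eps\|^\alpha\le0$, so $\eps\|x_\eps\|^\alpha$ is bounded, and monotonicity gives $|x_\eps-x|^2\le\eps\|y\|_*\|x_\eps-x\|\to0$. Consequently $u_{0,n}=(I+\frac1n\hat A)^{-1}u_0\to u_0$.

Choose $H$-valued step processes $f_n^1\to f^1$ in $L^\beta(0,T;V^*)$ and $f_n^2\to f^2$ in $L^1(0,T;H)$, in probability, and put $f_n=f_n^1+f_n^2$. Let $\Pi_n$ be the orthogonal projection of $H$ on the span of the first $n$ generators of $\cE$. Let $\tau_n$ be the first time at which $\int_0^\cdot\Pi_nG\,dW$ has an increment of $\cE$-norm $\frac1n$ over an interval of length at most $2\delta_n$. By continuity of paths, we can choose $\delta_n$ so that $\P(\tau_n\le T)\le\frac1n$. Put $G_n=1_{[0,\tau_n]}\Pi_nG$ and $N_n=\int_0^\cdot G_n\,dW$, extended by $0$ to negative times. Then $G_n\to G$ in probability.

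Let $Y_n$ be the piecewise affine process with $Y_n(j\delta_n)=N_n((j-1)\delta_n)$. It is adapted, and $\xi_n=N_n-Y_n$ satisfies $\|\xi_n\|_\cE\le\frac1n$. By (c), the problem
$$\dot x_n+\hat Ax_n\ni\dot Y_n-f_n,\qquad x_n(0)=u_{0,n},$$
has a Lipschitz adapted solution. It is bounded in $V$, since $\lambda\|x_n\|^\alpha\le(\dot Y_n-f_n-\dot x_n,x_n)$. Thus $z_n=x_n+\xi_n$ is $\frac1n$-regular, with drift $f_n+\lambda Jx_n$ and diffusion $G_n$. Let $p_n\in Ax_n$ be the corresponding selection.

\emph{Step 2: bounds.} Define
\begin{align*}
X_n(t)&=|z_n(t)|^2+\int_0^t\big(\la p_n,x_n\ra+\|x_n\|^\alpha\big)dr,\\
Z_n(t)&=1+|u_{0,n}|^2+\sup_{r\le t}|N_n(r)|+\int_0^t\big(\|f_n^1\|_*^\beta+|f_n^2|+\|G_n\|_2^2\big)dr.
\end{align*}
Pairing the equation for $z_n$ with $x_*$ bounds $|\int_0^t\la p_n,x_*\ra dr|$, and shows that $\gamma_{z_n}\le C(X_n+Z_n)$. It\^o's formula for $|z_n|^2$, Young's inequality and $|\int_0^t\la p_n,\xi_n\ra dr|\le\frac1n\gamma_{z_n}(t)$ give
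$$X_n\le CZ_n+\frac Cn\gamma_{z_n}+C\int_0^\cdot|f_n^2|X_n\,dr+M.$$
For large $n$ the term $\frac Cn\gamma_{z_n}$ can be absorbed. By Lemma \ref{gron}, $\sup X_n$ and $\gamma_{z_n}(T)$ are bounded in probability.

\emph{Step 3: convergence.} Let $D_{n,l}(t)=\int_0^t\la Jx_n-Jx_l,x_n-x_l\ra dr\ge0$. Since $A$ is monotone, It\^o's formula gives $\frac12|z_n-z_l|^2+\lambda D_{n,l}\le Z_{n,l}+M$, where
\begin{align*}
Z_{n,l}=\frac12|u_{0,n}-u_{0,l}|^2+\int_0^\cdot\Big(&|\la f_n-f_l,z_n-z_l\ra|+\frac12\|G_n-G_l\|_2^2\\
&+|\la p_n-p_l+\lambda Jx_n-\lambda Jx_l,\xi_n-\xi_l\ra|\Big)dr.
\end{align*}
The terms in $p_n,p_l$ contribute at most $(\frac1n+\frac1l)(\gamma_{z_n}+\gamma_{z_l})$. Hence $Z_{n,l}(T)\to0$ in probability. By Lemma \ref{gron}, $z_n$ and $x_n$ converge in $C([0,T];H)$ to a $\cC$-valued process $u$, and $D_{n,l}(T)\to0$, in probability.

Let $\nu_n$ be the norm of $x_n$ in $L^\alpha(0,T;V)$. Since $D_{n,l}(T)\ge(\nu_n^{\alpha-1}-\nu_l^{\alpha-1})(\nu_n-\nu_l)$, the $\nu_n$ converge in probability to some $\nu$. Pass to a subsequence along which $x_n$ and $\nu_n$ converge a.s. Then $x_n\rightharpoonup u$ in $L^\alpha(0,T;V)$, and the norm $\nu'$ of $u$ in that space is at most $\nu$. For fixed $n$,
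$$\liminf_lD_{n,l}(T)\ge\nu_n^\alpha+\nu^\alpha-\nu_n^{\alpha-1}\nu'-\nu^{\alpha-1}\nu_n .$$
The right side tends to $\nu^{\alpha-1}(\nu-\nu')$ as $n\to\infty$, so $\nu'=\nu$ by Fatou's lemma. Therefore $x_n\to u$ in $L^\alpha(0,T;V)$ and $Jx_n\to Ju$ in $L^\beta(0,T;V^*)$.

\emph{Step 4: the limit.} The processes \eqref{k} and \eqref{a} of $z_n$ are $\int_0^\cdot p_n\,dr$ and $\int_0^\cdot\la p_n,z_n\ra dr$. They converge uniformly, in probability, to those of $(u,f+\lambda Ju,G)$. Also $L(x_n,p_n)=\la p_n,z_n\ra-\la p_n,\xi_n\ra$, and the last term tends to $0$ in $L^1(0,T)$. Along an a.s.\ convergent subsequence, Jensen's inequality and lower semi-continuity give
$$(t-s)\,L\Big(\frac1{t-s}\int_s^tu\,dr,\frac{k(t)-k(s)}{t-s}\Big)\le a(t)-a(s)\qquad\text{for all }s<t.$$
Hence $\cA\le a$, and $a$ is a control by \eqref{fenchel}.
\end{proof}

\subsection{An It\^o inequality and the variational principle}

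\begin{thm}\label{ito}
Let $b$ control $(u,f,G)$ on $[0,\tau]$, and let $v$ be an integral solution on $[0,\tau]$, with drift $f'$ and diffusion $G'$. Then $\cR_{u,v}+a-b$ is a.s.\ non-increasing on $[0,\tau]$. In particular $\cR_{u,v}$ is non-increasing for any two integral solutions.

Moreover, $v$ agrees on $[0,\tau]$ with the solution $\hat v$ that Proposition \ref{exist} gives for the data $v(0)$, $f'-Jv$, $G'$ and $\lambda=1$.
\end{thm}

\begin{proof}
Apply Lemma \ref{comp} to the regular approximations of $\hat v$, and let $n\to\infty$ along an a.s.\ convergent subsequence. This proves the first assertion with $\hat v$ in place of $v$, for every controlled triple. Taking $(v,f',G')$ as that triple, we get
$$\frac12|v(t)-\hat v(t)|^2+\int_0^t\la Jv-J\hat v,v-\hat v\ra dr\le0\qquad\text{for }t\le\tau.$$
So $v=\hat v$ on $[0,\tau]$, and their drifts agree there as well.
\end{proof}

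\begin{cor}\label{selfdual}
Let $u\in\cU$ with $u(0)\in\cC$, let $f$ be a drift and $G$ a diffusion. If $\cA(T)<\infty$ a.s., then $\cA(T)\ge a(T)$ a.s. Furthermore, $u$ is an integral solution if and only if $\cA(T)=a(T)$ a.s.
\end{cor}

\begin{proof}
Let $v$ be the solution with $v(0)=u(0)$, drift $f-Ju+Jv$ and diffusion $G$. If $\cA(T)<\infty$, Theorem \ref{ito} with $b=\cA$ gives
$$\frac12|u(T)-v(T)|^2+\int_0^T\la Ju-Jv,u-v\ra dr\le\cA(T)-a(T).$$
This proves the inequality, and shows that equality forces $u=v$. Conversely, if $u$ is an integral solution, then $u=v$ by Theorem \ref{ito}, and $\cA\le a$ by Proposition \ref{exist}.
\end{proof}

For a large class of operators, integral solutions are solutions in the usual sense.

\begin{cor}\label{strong}
Suppose that $D(A)=V$ and that $A$ is bounded on bounded sets, with any rate of growth. Then every integral solution satisfies $k=\int_0^\cdot p\,dr$, where $p$ has paths in $L^1(0,T;V^*)$ and $p\in Au$ a.e.
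\end{cor}

\begin{proof}
Take the regular approximations of $u$ along an a.s.\ convergent subsequence, and fix $\omega$. If $A$ is bounded by $C_\rho$ on the ball of radius $\rho$, monotonicity gives
$$\rho\|p_n\|_*\le\la p_n,x_n\ra+C_\rho(\rho+\|x_n\|).$$
The integrals $\int_0^T\la p_n,x_n\ra dr$ are bounded and $\rho$ is arbitrary. So $(p_n)$ is uniformly integrable, hence weakly relatively compact in $L^1(0,T;V^*)$. Since $\int_0^tp_n\,dr\to k(t)$, it converges weakly to some $p$ with $k=\int_0^\cdot p\,dr$. By Egorov's theorem, a subsequence of $x_n$ converges uniformly in $V$, to a bounded limit, on sets of almost full measure. On any measurable subset $S$ of such a set, $\int_S\la p-y,u-x\ra dr\ge0$ for all $(x,y)\in A$. Separability and maximality give $p\in Au$ a.e.
\end{proof}

\section{Non-additive noise and locally monotone drifts}\label{sec-non}

Let $\Lambda:\Omega_T\times V\to V^*$ and $B:\Omega_T\times V\to\mathcal L_2$. Let $A_1=\bar\partial L_1$, where $L_1(\omega,t,\cdot,\cdot)$ is a self-dual Lagrangian for every $(\omega,t)$. These maps are jointly measurable for the progressive and Borel $\sigma$-fields, and we suppress $(\omega,t)$ from the notation. We assume that there are constants $c_0,c_1>0$, a non-decreasing function $\kappa:[0,\infty)\to[1,\infty)$, and a process $g\ge0$ with $\int_0^Tg\,dt<\infty$ a.s., such that for all $x,x'\in V$ and $y\in A_1x$:
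\begin{description}
\item[(H1)] $A_1x\ne\emptyset$ and $\|y\|_*^\beta\le g+c_1\|x\|^\alpha$.
\item[(H2)] $\Lambda$ is norm-to-weak continuous on $V$, and $\|\Lambda x\|_*^\beta\le\kappa(|x|)(g+\|x\|^\alpha)$.
\item[(H3)] $2\la\Lambda x-\Lambda x',x-x'\ra-\|Bx-Bx'\|_2^2\ge-\kappa(|x|\vee|x'|)\,(g+\|x\|^\alpha+\|x'\|^\alpha)\,|x-x'|^2$.
\item[(H4)] $2\la y+\Lambda x,x\ra-\|Bx\|_2^2\ge c_0\|x\|^\alpha-g\,(1+|x|^2)$.
\end{description}
Under (H3), the continuity in (H2) follows from hemicontinuity; see \cite{RSZ}. Note that (H2) and (H3) make $B$ continuous on $V$.

A \emph{solution} of \eqref{main} is an integral solution $u$ with $u(0)=u_0$, diffusion $Bu$ and drift $\eta+\Lambda u$, for some process $\eta$ with $\eta\in A_1u$ a.e. Consider now the triples $(u,\eta,G)$ where $u\in\cU$, $u(0)=u_0$, $\eta$ has paths in $L^\beta(0,T;V^*)$, and $G$ is a diffusion. Form $a$ and $\cA$ from $(u,\eta+\Lambda u,G)$, and set
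\begin{equation}\label{I}
I(u,\eta,G)=\E\Big\{\cA(T)-a(T)+\int_0^T\big(L_1(u,\eta)-\la\eta,u\ra\big)dt+\int_0^T\|G-Bu\|_2^2\,dt\Big\},
\end{equation}
with $I=+\infty$ unless $\cA(T)<\infty$ a.s. When $A=0$, a finite action forces $k=0$ and $\cA=a=0$. In that case $I$ is the functional of \cite[Section 6]{BG}, up to a constant factor in its last term.

\begin{thm}\label{thm-main}
Let $A=\bar\partial L$ be any maximal monotone operator from $V$ to $V^*$, normalized as in \eqref{norm}, and assume {\rm(H1)--(H4)}. Let $u_0$ be $\mathcal F_0$-measurable with values in $\cC$. Then:
\begin{enumerate}
\item Equation \eqref{main} has a unique solution $u$, and $u$ takes values in $\cC$.
\item The map $u_0\mapsto u$ is continuous from $H$ to $C([0,T];H)$, for convergence in probability.
\item The functional $I$ is non-negative and attains the value $0$. It vanishes at $(u,\eta,G)$ exactly when $u$ is the solution, $\eta$ is an associated selection of $A_1u$, and $G=Bu$.
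\end{enumerate}
\end{thm}

We first solve the equation with reflection in a ball of $H$. Until Section \ref{sec-end}, we fix $R$ and assume
\begin{equation}\label{bounded}
|u_0|<R\quad\text{and}\quad\int_0^Tg\,dt\le R\qquad\text{a.s.}
\end{equation}
Let $\mathbb B=\{x\in V:|x|\le R\}$, and let $A^R$ be the sum of $A$ and the normal cone of $\mathbb B$. It is maximal monotone by (b). Because the closure of $D(A)$ is convex and contains $0$, $A^R$ satisfies \eqref{norm}. Also $u_0$ lies in the $H$-closure of its domain. So Section \ref{sec-add} applies to $A^R$, whose integral solutions satisfy $|u|\le R$. From (H1), (H2) and (H4),
\begin{equation}\label{growth}
\|\Lambda x\|_*^\beta+\|Bx\|_2^2\le C(g+\|x\|^\alpha)\qquad\text{for }x\in\mathbb B.
\end{equation}

We use the following spaces of progressively measurable processes:
$$\bV=L^\alpha(\Omega_T;V),\qquad\bF=\bV^*+L^1(\Omega_T;H),\qquad\bG=L^2(\Omega_T;\mathcal L_2).$$
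Let $\bK=\{u\in\bV:|u|\le R\text{ a.e.}\}$. Each element of $\bF$ acts on $\bK$ as a uniform limit of elements of $\bV^*$, and so is weakly continuous on $\bK$. Below, $\E\int$ means $\E\int_0^T\cdot\,dt$.

Let $\cT$ be the set of $(u,f,G)\in\bK\times\bF\times\bG$ such that $u$ is an integral solution for $A^R$ with $u(0)=u_0$, diffusion $G$ and drift $f+\eta$, for some $\eta\in A_1u$. Since $A_1$ is monotone, Theorem \ref{ito} shows that for two elements of $\cT$, the process
\begin{equation}\label{pathwise}
|u-u'|^2+\int_0^\cdot\big(2\la f-f',u-u'\ra-\|G-G'\|_2^2\big)dr
\end{equation}
starts at $0$ and is the sum of a non-increasing process and a square integrable martingale. By the product rule, if $0\le\rho\in L^1(\Omega_T)$ and $w=\exp(-\int_0^\cdot\rho\,dr)$, then
\begin{equation}\label{weighted}
\E\int w\,\big(2\la f-f',u-u'\ra-\|G-G'\|_2^2+\rho|u-u'|^2\big)\le0.
\end{equation}

\begin{lem}\label{resolvent}
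For $f\in\bF$, $G\in\bG$ and $\lambda>0$, there is $v$ with $(v,f+\lambda Jv,G)\in\cT$.
\end{lem}

\begin{proof}
Let $\cS_0$ be the set of $(v,\phi)\in\bK\times\bV^*$ such that $v$ is an integral solution for $A^R$ with $v(0)=u_0$, drift $f-\phi$ and diffusion $G$. It is monotone by Theorem \ref{ito}. Given $\psi\in\bV^*$, Proposition \ref{exist} provides a solution $v$ with drift $f-\psi+Jv$. Taking expectations in the energy inequality shows that $v\in\bK$. Thus $\cS_0+J$ is onto $\bV^*$, and $\cS_0$ is maximal.

By (H1) and measurable selection, $A_1$ acting pointwise is defined on all of $\bV$. It is maximal there, since $A_1+J$ can be inverted pointwise. By (a) and (b), we can solve $\phi+\eta+\lambda Jv=0$ with $(v,\phi)\in\cS_0$ and $\eta\in A_1v$.
\end{proof}

\subsection{A convex regularization of critical growth}

For $m\ge1$ and $x\in\mathbb B$, let $\sigma_m(x)=(\|x\|-m)_+$ and $\theta(x)=2-|x|^2/R^2\in[1,2]$. With a constant $K$ to be chosen, define
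\begin{align*}
\Psi_m(x)&=K\,\frac{\sigma_m(x)^\alpha}{\theta(x)^{\alpha-1}},\\
Q_mx&=K\alpha\Big(\frac{\sigma_m(x)}{\theta(x)}\Big)^{\alpha-1}\frac{Jx}{\|x\|^{\alpha-1}}+\frac{2K(\alpha-1)}{R^2}\Big(\frac{\sigma_m(x)}{\theta(x)}\Big)^\alpha x,
\end{align*}
where $Q_mx=0$ if $\|x\|\le m$. The function $(\sigma,\theta)\mapsto\sigma^\alpha\theta^{1-\alpha}$ is convex and non-decreasing in $\sigma$. Combine its tangent inequality with the convexity of $\sigma_m$ and the identity $R^2(\theta(x)-\theta(x'))=2(x,x'-x)+|x'-x|^2$. The result is
\begin{equation}\label{convex}
\Psi_m(x')-\Psi_m(x)\ge\la Q_mx,x'-x\ra+\frac{K(\alpha-1)}{2^\alpha R^2}\,\sigma_m(x)^\alpha|x'-x|^2 .
\end{equation}
In particular $\la Q_mx,x\ra\ge0$. Add \eqref{convex} to the same inequality with $x,x'$ exchanged, and use $\|x\|^\alpha\le2^\alpha(\sigma_m(x)^\alpha+m^\alpha)$ and (H3). If $K$ is large enough, \emph{independently of $m$}, then $\Lambda_m=\Lambda+Q_m$ satisfies on $\mathbb B$
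\begin{equation}\label{global}
2\la\Lambda_mx-\Lambda_mx',x-x'\ra-\|Bx-Bx'\|_2^2\ge-h|x-x'|^2,\qquad h=\kappa(R)(g+2^{\alpha+1}m^\alpha).
\end{equation}

\begin{lem}\label{penal}
If $K$ is large enough, independently of $m$, there is $u_m$ with $(u_m,\Lambda_mu_m,Bu_m)\in\cT$.
\end{lem}

\begin{proof}
As in \cite{BG}, we treat the diffusion as a second unknown. The weight $w=\exp(-\int_0^\cdot h\,dr)$ is bounded below by a positive constant. For $U=(u,G)\in\bK\times\bG$ and $S=(f,G')\in\bF\times\bG$, let $[S,U]=\E\int w(\la f,u\ra+(G',G)_2)$. Define
\begin{align*}
\cS&=\big\{\big((u,G),(-2f-hu,G)\big):(u,f,G)\in\cT\big\},\\
\cN(u,G)&=(2\Lambda_mu+hu,\ G-2Bu).
\end{align*}
We are looking for $U$ with $(U,-\cN U)\in\cS$. The set $\cS$ is monotone by \eqref{weighted}. The map $\cN$ is monotone by \eqref{global}, since
$$[\cN U-\cN U',U-U']\ge\E\int w\|G-G'-Bu+Bu'\|_2^2.$$
The integrand of $[\cN U,U']$ is bounded by $C(h+\|u\|^\alpha+\|u'\|^\alpha+\|G\|_2^2+\|G'\|_2^2)$. By Vitali's theorem, $[\cN U,U']$ is jointly norm-continuous on $\bK\times\bG$. For $U=(u,G)$ and $U'=(v,G')$, put
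$$\Delta(U',U)=\E\int w\big(\la Jv-Ju,v-u\ra+\|G'-G\|_2^2\big).$$

\emph{Step 1: resolvents.} Given $U=(u,G)$, $Y=(Y_1,Y_2)\in\bF\times\bG$ and $\lambda>0$, let $G'=(\lambda G-Y_2)/(1+\lambda)$. Lemma \ref{resolvent} gives $(v,f,G')\in\cT$ with $2f=Y_1-hu+\lambda(Jv-Ju)$. The corresponding $(U',S')\in\cS$ satisfies $S'+Y=-(h(v-u)+\lambda(Jv-Ju),\lambda(G'-G))$. Therefore
\begin{equation}\label{res}
[S'+Y,U'-U]\le-\lambda\Delta(U',U),\qquad\text{and }S'=-Y\text{ if }U'=U.
\end{equation}

\emph{Step 2: a weak limit.} Fix $(U_0,S_0)\in\cS$, with $U_0=(v_0,G_0)$. For a finite set $F\subset\cS$ containing it, (d) gives $U_F\in\bK\times\bG$ with
\begin{equation}\label{DF}
[S+\cN U_F,U'-U_F]\ge0\qquad\text{for all }(U',S)\in F.
\end{equation}
By \eqref{convex}, $\la Q_mu,u-v_0\ra\ge\Psi_m(u)-\Psi_m(v_0)$, and $\Psi_m(u)\ge K2^{1-\alpha}(2^{-\alpha}\|u\|^\alpha-m^\alpha)$. For $K$ large in terms of the constant in \eqref{growth}, it follows that
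$$[\cN U,U-U_0]\ge\E\int w\Big(\|u\|^\alpha+\frac12\|G\|_2^2\Big)-C,$$
where $C$ does not depend on $U$. So the net $(U_F)$ is bounded, and a subnet converges weakly to some $U\in\bK\times\bG$.

Let $(U_1,S_1),(U_2,S_2)\in\cS$, $0\le\mu\le1$ and $\bar U=(1-\mu)U_1+\mu U_2$. Take the corresponding convex combination of \eqref{DF}, replace $\cN U_F$ by $\cN\bar U$ using monotonicity, and pass to the limit:
\begin{equation}\label{minty}
(1-\mu)[S_1,U_1-U]+\mu[S_2,U_2-U]+[\cN\bar U,\bar U-U]\ge0.
\end{equation}

\emph{Step 3: conclusion.} Let $(U^\lambda,S^\lambda)$ be given by Step 1 with $Y=0$. By \eqref{res} and \eqref{minty} with $\mu=0$,
$$\lambda\Delta(U^\lambda,U)\le[\cN U^\lambda,U^\lambda-U]\le C\big(1+\Delta(U^\lambda,U)\big).$$
Hence $\Delta(U^\lambda,U)\to0$, and $U^\lambda\to U$ in norm, as $\lambda\to\infty$. Use $(U^\lambda,S^\lambda)$ as $(U_1,S_1)$ in \eqref{minty} and drop the first term, which is non-positive. Let $\lambda\to\infty$, divide by $\mu$, and let $\mu\to0$. We obtain
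$$[S_2+\cN U,U_2-U]\ge0\qquad\text{for all }(U_2,S_2)\in\cS.$$
Finally take $(U_2,S_2)$ from Step 1 with $Y=\cN U$ and $\lambda=1$. Then \eqref{res} forces $U_2=U$ and $S_2=-\cN U$.
\end{proof}

\subsection{Removing the regularization without compactness}

\begin{lem}\label{ball}
There is $u$ with $(u,\Lambda u,Bu)\in\cT$.
\end{lem}

\begin{proof}
Constants are now independent of $m$. Let $X_m=\int_0^T\|u_m\|^\alpha dt$. The energy inequality, (H4) and $\la Q_mx,x\ra\ge0$ give
$$c_0X_m\le C+2\int_0^T(u_m,Bu_m\,dW).$$
So $\E X_m\le C$, and then $\E X_m^2\le C$ by \eqref{growth} and It\^o's isometry.

\emph{Step 1: the penalty vanishes.} Let $w_m=\exp(-\kappa(R)\int_0^\cdot(g+\|u_m\|^\alpha)dr)$. We apply \eqref{weighted} with the weight $w_mw_n$. By (H3), and by \eqref{convex} for $Q_n$,
\begin{equation}\label{product}
0\le\E\int w_m\la Q_mu_m,w_nu_n-w_nu_m\ra+\E\int\Psi_n(u_m).
\end{equation}
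Along a subsequence, $w_nu_n\rightharpoonup\zeta$ in $\bV$, while $w_n\to\bar w$ and $w_n(T)\to\bar w_T$ weak-$*$ in $L^\infty$. Clearly $\bar w\ge\bar w_T$. On an event $S$ of positive probability, Jensen's inequality gives $\E[w_n(T)\mid S]\ge e^{-C/\P(S)}$, so $\bar w_T>0$ a.s.

Put $\bar u=\zeta/\bar w$. Since $|w_nu_n|\le Rw_n$, we have $|\bar u|\le R$. The functional $(\zeta,w)\mapsto\E\int\|\zeta\|^\alpha w^{1-\alpha}$ is convex and lower semi-continuous, so
$$\E\int\bar w\|\bar u\|^\alpha\le\liminf_n\E\int w_n\|u_n\|^\alpha<\infty.$$
Now let $n\to\infty$ in \eqref{product}, with $m$ fixed. The last term tends to $0$ by dominated convergence. Hence
$$0\le\E\int w_m\bar w\la Q_mu_m,\bar u-u_m\ra\le\E\int w_m\bar w\big(\Psi_m(\bar u)-\Psi_m(u_m)\big).$$
It follows that
$$\E\Big[w_m(T)\,\bar w_T\int_0^T\Psi_m(u_m)\,dt\Big]\le K\,\E\int\bar w\,(\|\bar u\|-m)_+^\alpha\longrightarrow0.$$
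As $1/w_m(T)$ is bounded in probability, $\int_0^T\sigma_m(u_m)^\alpha dt\to0$ in probability. This quantity is at most $X_m$, so it also tends to $0$ in $L^1(\Omega)$. By the formula for $Q_m$, we conclude that $r_m:=Q_mu_m\to0$ in $\bF$.

\emph{Step 2: uniform convergence.} Let $Z_{m,n}=2\int_0^\cdot|\la r_m-r_n,u_m-u_n\ra|dr$, so that $\E Z_{m,n}(T)\to0$. By \eqref{pathwise} and (H3),
$$|u_m-u_n|^2\le Z_{m,n}+\kappa(R)\int_0^\cdot(g+\|u_m\|^\alpha+\|u_n\|^\alpha)|u_m-u_n|^2dr+M.$$
By Lemma \ref{gron}, $u_m$ converges in $C([0,T];H)$, in probability, to some $u$. Then $u\in\bK$ and $u_m\rightharpoonup u$ in $\bV$. Since $\E X_m^2\le C$ and $|u_m-u|\le2R$,
\begin{equation}\label{unif}
\E\big[(1+X_m)\sup_t|u_m-u|^2\big]\to0.
\end{equation}

\emph{Step 3: the weak limits.} Along a subsequence, $\Lambda u_m\rightharpoonup\chi$ in $\bV^*$, $Bu_m\rightharpoonup G$ in $\bG$, and $\E\int(2\la\Lambda u_m,u_m\ra-\|Bu_m\|_2^2)$ tends to a limit $e$. Write
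$$D(v,v')=\E\int\big(2\la\Lambda v-\Lambda v',v-v'\ra-\|Bv-Bv'\|_2^2\big).$$
By \eqref{weighted} with $\rho=0$, $D(u_m,u_n)\le\E Z_{m,n}(T)$. Letting $n$ and then $m$ tend to infinity, as in \cite{LLZ}, we find $e\le\E\int(2\la\chi,u\ra-\|G\|_2^2)$. Hence, for $v\in\bV$ bounded in $H$,
\begin{equation}\label{limD}
\lim_mD(u_m,v)\le\E\int\big(2\la\chi-\Lambda v,u-v\ra-\|G-Bv\|_2^2\big).
\end{equation}
Take $v=u-\eps\phi$, where $\phi$ is a bounded $V$-valued process and $0\le\eps\le1$. By (H3) and \eqref{unif}, the left side of \eqref{limD} is at least $-C_\phi\eps^2$. For $\eps=0$ this gives $G=Bu$ and $D(u_m,u)\to0$. Dividing by $\eps$ and letting $\eps\to0$ gives $\E\int\la\chi-\Lambda u,\phi\ra\ge0$. So $\chi=\Lambda u$.

\emph{Step 4: the equation.} By Lemma \ref{resolvent}, there is $(v,\Lambda u-Ju+Jv,Bu)\in\cT$. Comparing it with $u_m$ by \eqref{weighted}, we get
$$D(u_m,u)+2\,\E\int\big(\la\Lambda u_m-\Lambda u,u-v\ra+\la r_m+Ju-Jv,u_m-v\ra\big)\le0.$$
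In the limit, $\E\int\la Ju-Jv,u-v\ra\le0$. Thus $v=u$.
\end{proof}

\subsection{End of the proof of Theorem \ref{thm-main}}\label{sec-end}

We drop assumption \eqref{bounded}. If $u$ is a solution on $[0,\tau]$, the energy inequality and (H4) give there
\begin{equation}\label{energy}
|u|^2+c_0\int_0^\cdot\|u\|^\alpha dr\le|u_0|^2+\int_0^\cdot g\,(1+|u|^2)\,dr+M.
\end{equation}
If $v$ is another, possibly with a different initial value, Theorem \ref{ito} and (H3) give
$$|u-v|^2\le|u(0)-v(0)|^2+\int_0^\cdot\kappa(|u|\vee|v|)(g+\|u\|^\alpha+\|v\|^\alpha)|u-v|^2dr+M.$$
With Lemma \ref{gron}, these two inequalities prove uniqueness on $[0,\tau]$ and assertion 2.

For existence we may assume that $u_0$ is bounded, by patching solutions on the events $\{j\le|u_0|<j+1\}\in\mathcal F_0$. Let $R$ be an integer larger than this bound, and let $s_R$ be the first time at which $\int_0^\cdot g\,dr=R$, or $T$ if there is none. After $s_R$, replace $(A_1,\Lambda,B,g)$ by $(0,J,0,0)$. Then (H1)--(H4) still hold, with $c_0\wedge2$ for $c_0$, and so does \eqref{bounded}. Lemma \ref{ball} gives an integral solution $u_R$ for $A^R$, with drift $f_R=\eta_R+\Lambda u_R$ and diffusion $G_R=Bu_R$, where $\eta_R\in A_1u_R$.

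Let $v$ be the integral solution for $A$ with $v(0)=u_0$, drift $f_R-Ju_R+Jv$ and diffusion $G_R$. Let $t_R$ be the first time at which $|v|=R$, or $T$ if there is none. If $q$ is normal to $\mathbb B$ at $x$, then $\la q,v-x\ra\le0$ a.e.\ on $[0,t_R]$. In view of \eqref{ben}, $v$ is also an integral solution for $A^R$ on $[0,t_R]$. Theorem \ref{ito}, applied to $A^R$, gives $v=u_R$ on that interval. Therefore $u_R$ solves \eqref{main} on $[0,\tau_R]$, where $\tau_R=s_R\wedge t_R$.

By uniqueness, these local solutions extend one another and $\tau_R$ is non-decreasing. By \eqref{energy} and Lemma \ref{gron}, $\sup_{t\le\tau_R}|u_R|$ is bounded in probability, so $\P(\tau_R=T)\to1$. Taking $u=u_R$ and $\eta=\eta_R$ on $(\tau_{R-1},\tau_R]$ defines a solution on $[0,T]$. It takes values in $\cC$ by Theorem \ref{ito} and Proposition \ref{exist}.

Finally, by Corollary \ref{selfdual}, the expression inside the expectation in \eqref{I} is a sum of three non-negative terms. They vanish exactly when $u$ is an integral solution with drift $\eta+\Lambda u$ and diffusion $G$, when $\eta\in A_1u$, and when $G=Bu$. This proves assertion 3. \qed

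\section{Applications and remarks on the hypotheses}\label{sec-app}

\subsection{A stochastic K\=omura theorem}

\begin{cor}
Let $A$ be any maximal monotone operator on a separable Hilbert space $H$, normalized as in \eqref{norm}, and let $B:H\to\mathcal L_2$ be Lipschitz. For every $\mathcal F_0$-measurable $u_0$ with values in $\overline{D(A)}$, the equation $du+Au\,dt\ni Bu\,dW$ has a unique integral solution with $u(0)=u_0$. If $A_\eps$ is the Yosida approximation of $A$, the solutions of
$$du^\eps+A_\eps u^\eps dt=Bu^\eps dW,\qquad u^\eps(0)=u_0,$$
converge to $u$ in $C([0,T];H)$, in probability.
\end{cor}

\begin{proof}
Hypotheses (H1)--(H4) hold with $V=H$, $\alpha=2$, $A_1=\Lambda=0$ and a constant $g$. For the convergence, let $p^\eps=A_\eps u^\eps$ and $x^\eps=u^\eps-\eps p^\eps$, so that $p^\eps\in Ax^\eps$ and $|x^\eps|\le|u^\eps|$. By It\^o's formula and Lemma \ref{gron}, $\sup|u^\eps|$ and $\int_0^T(p^\eps,x^\eps)dt$ are bounded in probability. By the equation, so is $\gamma^\eps(T)$, where $\gamma^\eps=\int_0^\cdot((p^\eps,x^\eps-x_*)+1+|x^\eps|)dr$.

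Let $z_n$ be the regular approximations of $u$, with drifts $f_n'\to0$ and diffusions $G_n\to Bu$. Monotonicity and Lemma \ref{bary} give
$$(p^\eps-p_n,u^\eps-z_n)\ge-\frac\eps4|p_n|^2-\frac1n(\dot\gamma^\eps+\dot\gamma_{z_n}).$$
It\^o's formula then yields
\begin{align*}
|u^\eps-z_n|^2\le{}&|u_0-z_n(0)|^2+\frac2n(\gamma^\eps+\gamma_{z_n})+\int_0^\cdot\Big(\frac\eps2|p_n|^2+|f_n'|+2\|Bz_n-G_n\|_2^2\Big)dr\\
&+\int_0^\cdot(C+|f_n'|)\,|u^\eps-z_n|^2dr+M.
\end{align*}
Apply Lemma \ref{gron}, and let $\eps\to0$ and then $n\to\infty$.
\end{proof}

The corollary covers reflection in any closed convex subset of $H$, and the stochastic gradient flow of any proper convex lower semi-continuous function. For instance, one may take the lower semi-continuous envelope in $L^2(D)$ of $\int_Dj(\nabla u)\,dx$, with $j\ge0$ any convex function vanishing at $0$.

\subsection{Constrained Navier-Stokes equations}

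\begin{ex}
Let $D\subset\R^2$ be any open set. Let $V$ and $H$ be the closures of the divergence-free test fields in $H^1$ and $L^2$. Let $\varphi$ be a proper convex lower semi-continuous function on $V$, minimal at $0$, and consider
$$du+\big(-\nu\Delta u+(u\cdot\nabla)u+\partial\varphi(u)\big)dt\ni Bu\,dW.$$
Assume that $B:V\to\mathcal L_2$ satisfies $\|Bx-Bx'\|_2^2\le\vartheta|\nabla(x-x')|^2+C|x-x'|^2$ with $\vartheta<2\nu$. This allows transport noise in the whole range of stochastic parabolicity. Ladyzhenskaya's inequality gives $\|(x\cdot\nabla)x\|_*\le C|x|\,\|x\|$ and
$$|\la(x\cdot\nabla)x-(x'\cdot\nabla)x',x-x'\ra|\le C\|x'\|\,|x-x'|\,|\nabla(x-x')|,$$
while $\la(x\cdot\nabla)x,x\ra=0$. So (H1)--(H4) hold with $\alpha=2$ and $A_1=0$, and Theorem \ref{thm-main} applies. One may take for $\varphi$ the indicator function of the pointwise constraint $|u|\le1$ or $|\nabla u|\le1$. Both sets have empty interior in $V$.
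\end{ex}

\subsection{On the hypotheses}\label{sec-BG}

The operator $A$ cannot be allowed to depend arbitrarily on time. Even without noise, an obstacle that jumps upward may leave no continuous solution. This is why the time-dependent part $A_1$ retains a growth bound. We do not treat noise coefficients that are merely continuous, for which \cite{RSZ} obtains probabilistically weak solutions by compactness. Nor do we treat coefficients that are non-local in $(\omega,t)$.

Such coefficients are allowed in \cite[Theorem 6.1]{BG}, which we quote from the arXiv version. There $W$ is real-valued, $B$ is weak-to-norm continuous from a space of It\^o processes into $L^2(\Omega_T;H)$, and $\|Bu\|\le C\|u\|_{\bV}^\delta$ with $\delta<\frac{\alpha+1}2$. We did not keep this hypothesis, for two reasons.

First, a pointwise coefficient $Bu(t)=b(u(t))$ satisfies it only if $b$ is constant. Let $S_n\in\mathcal F_{T/3}$ be independent events of probability $\frac12$. Let $\phi$ be smooth, equal to $0$ on $[0,T/3]$ and to $1$ on $[2T/3,T]$. The processes $u_n=x+1_{S_n}\phi(t)(x'-x)$ converge weakly in the It\^o space. On $[2T/3,T]$ we have $Bu_n=b(x)+1_{S_n}(b(x')-b(x))$, which converges in norm only if $b(x)=b(x')$.

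Second, existence can fail under it. Take $V=H=\R$, $\alpha=2$, $u_0=1$, and the equation $du=-u\,dt+Bu\,dW$. Let $\zeta(t)=\int_0^te^{r-t}dW(r)$, and let $Bu$ be the constant process
$$Bu=\bigg(\frac{|\E\int u|}{1-e^{-T}}+\frac{|\E\int u\,\zeta|}{\E\int\zeta^2}\bigg)^\delta,\qquad1\le\delta<\frac32.$$
All the assumptions of that theorem hold. A solution would be $u=e^{-t}+b\,\zeta$ with $b=Bu=(1+|b|)^\delta$, which is impossible.

\end{document}
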